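\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{pro}[prop]{Problem}
\newtheorem{prob}[prop]{Open Problem}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defin}[prop]{Definition}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cP}{\mathcal{P}}

\title{Regular solutions to the infinite Oberwolfach problem:\\ infinite degrees and involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an infinite group and let $F$ be a graph of order $|G|$ with at least one edge. Costa proved that the complete graph on $G$ has a $G$-regular factorization into copies of $F$ when $F$ is locally finite and $G$ is involution free. We weaken both hypotheses. If $G$ is involution free and either countable or abelian, it is enough that $F$ has domination number $|G|$. For countable $G$, this condition characterizes the existence of a factorization with trivial stabilizers exactly when $G$ is amenable. Using a free group, we factorize the countable complete graph into copies of the union of three infinite stars, which answers a question of Costa and Traetta. Finally, we determine all the $2$-regular graphs that admit a $G$-regular factorization when $G$ has exactly one involution, and we give a criterion for every group with finitely many involutions.
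\end{abstract}

\noindent\textbf{Keywords}: Regular Factorizations, Oberwolfach Problem, Dominating Sets, Amenability.

\noindent\textbf{MSC}: 05C70, 05C63, 05C25.

\section{Introduction}
All graphs in this paper are simple, and we work in ZFC. We write $V(F)$ for the vertex set of a graph $F$, $N(v)$ for the set of neighbours of a vertex $v$, and $\K_V$ for the complete graph on $V$. The components of a $2$-regular graph are cycles and double rays (two-way infinite paths). We need two notions that extend local finiteness.

\begin{defin}
\begin{itemize}
\item A set $D\subseteq V(F)$ is \emph{dominating} if every vertex outside $D$ has a neighbour in $D$. The least cardinality of such a set is the \emph{domination number} of $F$.
\item The graph $F$ has \emph{countable colouring number} \cite{EH} if $V(F)$ has a well-order in which every vertex has only finitely many earlier neighbours.
\end{itemize}
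\end{defin}

Countable graphs, forests and locally finite graphs all have countable colouring number. The domination number of an infinite locally finite graph equals its order. Our subject is the following problem.

\begin{pro}
Given a graph $F$ with at least one edge, the Generalized Oberwolfach problem $OP(F)$ asks for a partition of the edges of $\K_{V(F)}$ into spanning subgraphs isomorphic to $F$, called factors.
\end{pro}

A solution is \emph{$G$-regular} if it is preserved by a sharply transitive action of the group $G$ on the vertices. We call a $G$-regular solution \emph{free} if, in addition, every factor has trivial stabilizer.

For finite $2$-regular graphs this is Ringel's Oberwolfach problem, which has been solved for two cycles (Traetta \cite{T}) and for all large orders (Glock, Joos, Kim, K\"uhn and Osthus \cite{GJKKO}). In the infinite case, Costa \cite{C} constructed a $G$-regular solution whenever $G$ is involution free and $F$ is locally finite of order $|G|$. He remarked that the argument adapts to degrees smaller than $|G|$, and asked which graphs admit a $G$-regular solution, both for groups without involutions and for groups with involutions.

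Costa and Traetta then went further in two directions. In \cite{CT2} they solved $OP(F)$, and its version for families of graphs, whenever the domination number equals the order, but with no control on automorphisms. They also proved that the disjoint union of $k$ countably infinite stars has a solution for $k\geq4$ and none for $k\leq2$, and left $k=3$ open. In \cite{CT1}, extending work of Bonvicini and Mazzuoccolo \cite{BM}, they allowed every infinite group, but only for $1$-factorizations. Related labellings of infinite trees by integers are studied in \cite{CCN}.

In Section 2 we set up the difference method and state a completion result, which is proved in Section 3. From it we obtain our main theorem (Theorem \ref{main}): \emph{if $G$ is involution free and $F$ has order and domination number $|G|$, then a free $G$-regular solution exists, provided that $F$ has countable colouring number or $G$ is abelian.} For countable graphs the proviso is automatic, while for uncountable ones it cannot be dropped. The theorem allows vertices of degree $|G|$, and it contains both the main theorem of \cite{C} and the single-graph case of the theorem of \cite{CT2} quoted above. The main new ingredient is that an infinite involution free group is never covered by finitely many translates of square root sets.

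In Section 4 we prove that, for countable involution free $G$, the domination condition is necessary for a free solution if and only if $G$ is amenable. This answers Costa's first question for free solutions over such amenable groups. The same method settles the case of three stars.

In Section 5 we turn to his second question, for $2$-regular graphs. We answer it explicitly for every infinite group with exactly one involution. For groups with finitely many involutions the answer is explicit unless the number of double rays is a positive even integer, and in that case we reduce the problem to the existence of a finite configuration.

\section{Difference Graphs with Stabilizers}
From now on $G$ is a group of infinite order $\kappa$, written multiplicatively, and $F$ is a graph of order $\kappa$ with at least one edge. A set is \emph{small} if it has cardinality less than $\kappa$. We identify the vertex set of a $G$-regular solution with $G$, so that $G$ acts by right translations.

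An \emph{arc} is an ordered pair of adjacent vertices, and the \emph{difference} of an arc $(x,y)$ of $\K_G$ is $xy^{-1}$. Two arcs are translates of each other if and only if they have the same difference, and the translation is then unique. A spanning subgraph of $\K_G$ is a \emph{spanning difference graph} if every element of $G\setminus\{1\}$ is the difference of exactly one of its arcs. The next two lemmas are the usual difference method (see \cite{BR} for the finite case).

\begin{lem}\label{orbits}
In a $G$-regular solution, two arcs of a factor have the same difference if and only if they lie in one orbit of its stabilizer. Factors in different $G$-orbits have no common difference.
\end{lem}
\begin{proof}
If $g$ maps an arc of a factor $\Gamma$ to an arc of a factor $\Gamma'$, then $\Gamma g$ and $\Gamma'$ share an edge, so they coincide.
\end{proof}

Suppose that a finite subgroup $H$ of $G$ acts on $F$ on the right, by automorphisms and \emph{semiregularly}, that is, only the identity fixes a vertex. An edge is \emph{short} if its ends lie in the same $H$-orbit.

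\begin{defin}
A \emph{labelling} consists of such a subgroup $H$, such an action, and an injection $\sigma:A\to G$, where $A\subseteq V(F)$ is $H$-invariant and contains the ends of all short edges, and $\sigma(vh)=\sigma(v)h$ for $v\in A$ and $h\in H$. Its list of differences has one entry $\sigma(u)\sigma(v)^{-1}$ for each $H$-orbit of arcs $(u,v)$ with $u,v\in A$.

A \emph{packing} is a family $\cP$ of labellings whose lists, taken together, contain no element twice. We write $\Delta\cP$ for the set of their entries. A packing is \emph{finite} (respectively \emph{small}) if both the family and the disjoint union of the domains are finite (respectively small).
\end{defin}

Different labellings in a packing may use different subgroups and actions. The set $\Delta\cP$ is closed under inversion, and it is small when $\cP$ is small.

\begin{lem}\label{develop}
Let $\cP$ be a packing of bijections $V(F)\to G$ with $\Delta\cP=G\setminus\{1\}$. Then the graphs $\sigma(F)g$, for $\sigma\in\cP$ and $g\in G$, form a $G$-regular solution to $OP(F)$. The stabilizer of $\sigma(F)$ is the subgroup $H$ of the labelling $\sigma$.
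\end{lem}
\begin{proof}
Any arc $(x,y)$ of $\K_G$ equals $(\sigma(u)g,\sigma(v)g)$ for some $\sigma\in\cP$, some arc $(u,v)$ of $F$ and some $g\in G$. Suppose it also lies in $\sigma'(F)g'$. Since the difference $xy^{-1}$ is listed only once, $\sigma'=\sigma$ and $gg'^{-1}\in H$. As $\sigma(F)$ is $H$-invariant, both claims follow.
\end{proof}

Following \cite{C}, for $S\subseteq G$ we let $V_S$ be the set of those $x\in G$ for which the elements $xs^{-1}$ and $sx^{-1}$, $s\in S$, are all distinct. Put $\sqrt c=\{y\in G:y^2=c\}$. Since $xs^{-1}=tx^{-1}$ is equivalent to $(xs^{-1})^2=ts^{-1}$, we have
\begin{equation}\label{VS}
G\setminus V_S=\bigcup_{s,t\in S}\sqrt{ts^{-1}}\;s .
\end{equation}
A \emph{simple reflection} of $F$ is an automorphism of order $2$ that fixes no vertex and reverses exactly one edge. All our existence results for graphs of domination number $\kappa$ come from the following statement.

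\begin{prop}\label{complete}
Let $F$ have domination number $\kappa$, and assume one of the following:
\begin{itemize}
\item[(A)] $F$ has countable colouring number, and $|V_S|=\kappa$ for every finite $S\subseteq G$ whose size is at most the degree of some vertex of $F$;
\item[(B)] $|V_S|=\kappa$ for every small $S\subseteq G$.
\end{itemize}
Let $\cP_0$ be a finite packing, possibly empty. Suppose that $\Delta\cP_0$ contains all the involutions of $G$, or that $F$ has a simple reflection. Then $OP(F)$ has a $G$-regular solution. If $G$ is involution free, it has a free one.
\end{prop}

\section{Proof of Proposition \ref{complete}}
The proof is a back-and-forth construction, like those of \cite{C,CT2} and \cite[Section 4]{Cam}. Here we build many labellings at once and allow them to have stabilizers. After the proof we verify (A) and (B) for the groups that interest us.

\subsection{Extension of packings}
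In this subsection we assume the hypotheses of Proposition \ref{complete}. Under (A), fix a well-order of $V(F)$ witnessing the colouring number, and call $C\subseteq V(F)$ \emph{closed} if it contains the earlier neighbours of each of its vertices. Unions of closed sets are closed. By induction along the well-order, every finite set lies in a finite closed set. If $C$ is closed and $v\notin C$, then all the neighbours of $v$ in $C$ precede $v$, so there are finitely many of them. Under (B), we call every set closed.

In both cases, a labelling with subgroup $H$ is \emph{tame} if its domain is $CH$ for some closed set $C$.

\begin{lem}\label{insert}
Let $\cP$ be a small packing. Let $\sigma\in\cP$ have domain $CH\cup X$, with $C$ closed and $X$ finite, and let $Y\subseteq V(F)$ be finite. By labelling finitely many more vertices, we can extend $\sigma$ to a tame labelling whose domain contains $Y$, in such a way that $\cP$ remains a packing.
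\end{lem}
\begin{proof}
Choose a finite closed set $C'\supseteq X\cup Y$. We add the missing orbits of $C'H$ one at a time, ending with the domain $(C\cup C')H$.

Let $A$ be the current domain, let $v\notin A$ be the next vertex, and put $S=\sigma(N(v)\cap A)$. The set $S$ is small. Under (A) it is finite, because $A\setminus CH$ is finite and, for each $h\in H$, the vertex $vh^{-1}\notin C$ has finitely many neighbours in $C$. Hence $|V_S|=\kappa$ in both cases, and we can choose
\begin{equation}\label{choice}
x\in V_S\setminus\bigl(\sigma(A)\cup(\Delta\cP)S\bigr).
\end{equation}
Set $\sigma(vh)=xh$ for $h\in H$. The map remains injective, since $\sigma(A)$ is a union of left cosets of $H$. There is no edge inside $vH$, since the ends of all short edges lie in $A$. Thus the new orbits of arcs are represented by $(v,u)$ and $(u,v)$, with $u\in N(v)\cap A$. Their differences are the elements $(xs^{-1})^{\pm1}$, $s\in S$. By \eqref{choice} these are distinct and have not been used before.
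\end{proof}

\begin{lem}\label{three}
Let $\cP$ be a small packing of tame labellings that extends $\cP_0$. Each of the following requirements can be met by labelling finitely many more vertices, while keeping a packing of tame labellings:
\begin{itemize}
\item[1)] a given vertex of $F$ lies in the domain of a given $\sigma\in\cP$;
\item[2)] a given $g\in G$ lies in the image of a given $\sigma\in\cP$;
\item[3)] a given $d\in G\setminus\{1\}$ lies in $\Delta\cP$.
\end{itemize}
\end{lem}
\begin{proof}
We may assume that the requirement is not already met.

1) This is Lemma \ref{insert}.

2) The domain $A$ of $\sigma$ is small, so it is not dominating. Choose $v\notin A$ with no neighbour in $A$, and set $\sigma(vh)=gh$ for $h\in H$. This creates no new arc. Then apply Lemma \ref{insert}.

3) We start a new labelling. If $d$ is not an involution, take $H=\{1\}$ and label the ends of any edge by $d$ and $1$. The new differences are $d$ and $d^{-1}$. If $d$ is an involution, then $d\notin\Delta\cP_0$, so $F$ has a simple reflection. Let $H=\{1,d\}$ act through it. The reversed edge is the only short edge, and we label its ends by $d$ and $1$. Its two arcs form one orbit, with difference $d$. In both cases we finish with Lemma \ref{insert}.
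\end{proof}

\begin{proof}[Proof of Proposition \ref{complete}]
If $G$ is involution free, we take $\cP_0$ empty. Use Lemma \ref{insert} to make the members of $\cP_0$ tame. We number the labellings by ordinals less than $\kappa$, in order of creation. There are then $\kappa$ possible requirements of the types in Lemma \ref{three}. Arrange them in a sequence of length $\kappa$ in which each occurs $\kappa$ times, and hence unboundedly often.

At stage $\alpha<\kappa$ we meet the $\alpha$-th requirement, skipping it if it concerns a labelling that does not yet exist. At limit stages we take unions, which preserves tameness and the absence of repeated differences. Every stage labels finitely many vertices. So the packing at stage $\alpha$ is finite if $\alpha$ is finite, and has at most $|\alpha|$ labelled vertices otherwise. It is therefore small, also when $\kappa$ is singular, and Lemma \ref{three} applies.

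In the end all the labellings are bijections and every nonidentity element is a difference, so Lemma \ref{develop} gives a solution. If $G$ is involution free, only the trivial subgroup has been used, and the solution is free.
\end{proof}

\begin{rem}
Suppose also that $G$ is involution free and that no small set dominates all the non-isolated vertices of $F$. This holds if $F$ has no isolated vertices, or if it is locally finite with $\kappa$ edges. Then a single labelling, with $H=\{1\}$, is enough. To meet requirement 3), choose a non-isolated vertex $u\notin A$ with no neighbour in $A$, and a neighbour $v$ of $u$. Label $v$ by an element $x$ satisfying \eqref{choice} and lying outside $d^{-1}\sigma(A)\cup dS\cup d^{-1}S$. Then label $u$ by $dx$ and apply Lemma \ref{insert}. Thus $F$ is isomorphic to a spanning difference graph, as was shown in \cite{C} for locally finite graphs with $\kappa$ edges.
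\end{rem}

\subsection{Square root sets}
For involution free groups, Costa proved that $|V_S|=\kappa$ when $|S|=2$, and dealt with larger sets by choosing their elements with care. We show that every finite set works. We use the lemma of B.~H.~Neumann \cite{N}: \emph{no group is a union of finitely many cosets of subgroups of infinite index.}

\begin{lem}\label{roots}
Let $G$ be involution free, and let $c_1,\dots,c_m,s_1,\dots,s_m\in G$. Then
$$W=G\setminus\bigcup_{i=1}^m\sqrt{c_i}\,s_i$$
has cardinality $\kappa$. In particular, $|V_S|=\kappa$ for every finite $S\subseteq G$.
\end{lem}
\begin{proof}
If $c_i$ has finite order, then each of its square roots has odd order and so lies in $\langle c_i\rangle$. Hence $\sqrt{c_i}$ is finite. In general $\sqrt{c_i}$ is contained in the centralizer $C_G(c_i)$. Renumber so that $c_1,\dots,c_r$ are the $c_i$ that have infinite order and a centralizer of finite index. The sets $\sqrt{c_i}\,s_i$ with $i>r$ are then contained in a finite union $U$ of cosets of subgroups of infinite index.

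For $i\leq r$, choose a positive power $z_i$ of $c_i$ in the finite index subgroup $\bigcap_{j\leq r}C_G(c_j)$. The $z_i$ commute with each other. Put
$$b_k=z_1^{k_1}\cdots z_r^{k_r}\qquad\text{for }k=(k_1,\dots,k_r)\in\{0,\dots,r\}^r.$$
If $r=0$, there is just one such element, the identity.

Fix $x\in G$ and $i\leq r$. Suppose that $y=b_kxs_i^{-1}$ satisfies $y^2=c_i$. Changing only the coordinate $k_i$ replaces $y$ by $z_i^{\ell}y$, with $\ell\neq0$. Since $y$ commutes with $c_i$, which has infinite order,
$$(z_i^{\ell}y)^2=z_i^{2\ell}c_i\neq c_i.$$
So at most $(r+1)^{r-1}$ tuples $k$ satisfy $b_kx\in\sqrt{c_i}\,s_i$. As $r(r+1)^{r-1}<(r+1)^r$, some $k$ fails this condition for every $i\leq r$, and then $b_kx\in W\cup U$. We have proved that
$$G=\bigcup_k b_k^{-1}(W\cup U).$$

Suppose that $W$ is small. If it is finite, it is a finite union of cosets of the trivial subgroup. If it is infinite, it generates a small subgroup, which has infinite index. Either way the last equality contradicts Neumann's lemma. The final assertion follows from \eqref{VS}.
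\end{proof}

Coverings by square root sets were introduced by Cameron and Johnson \cite{CJ}. Together with their Theorem 3.1, Lemma \ref{roots} shows that every countably infinite involution free group has the Rado graph as a Cayley graph.

When involutions are present, we will only need sets of size at most two.

\begin{lem}\label{two}
If $G$ has fewer than $\kappa$ involutions and $|S|\leq2$, then $|V_S|=\kappa$.
\end{lem}
\begin{proof}
The set $\sqrt1$ is small. For $s\neq t$, the equations $xs^{-1}=tx^{-1}$ and $xt^{-1}=sx^{-1}$ are equivalent. So, by \eqref{VS}, it is enough to show that $G\setminus\sqrt c$ is not small when $c\neq1$.

Suppose it is small. Choose $z,w$ with $z,w,zw\in\sqrt c$, and then $y$ with $y,yz,yw,yzw\in\sqrt c$. For $u\in\{z,w,zw\}$, the equality $(yu)^2=y^2$ gives $y^{-1}uy=u^{-1}$. Therefore $(zw)^{-1}=z^{-1}w^{-1}$, so $z$ and $w$ commute. But then $c=(zw)^2=c^2$, a contradiction.
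\end{proof}

\subsection{Solution for involution free groups}
\begin{thm}\label{main}
Let $G$ be an involution free group of infinite order $\kappa$, and let $F$ be a graph with at least one edge whose order and domination number are $\kappa$. Then $OP(F)$ has a free $G$-regular solution in each of the following cases:
\begin{itemize}
\item[1)] $F$ has countable colouring number; for instance, $F$ is countable, a forest, or locally finite;
\item[2)] for some cardinal $\mu<\kappa$, every element of $G$ has at most $\mu$ square roots; for instance, $G$ is abelian or a torsion group.
\end{itemize}
\end{thm}
\begin{proof}
In case 1), condition (A) holds by Lemma \ref{roots}. In case 2), \eqref{VS} gives $|G\setminus V_S|\leq|S|^2\mu<\kappa$ for small $S$, so (B) holds. Apply Proposition \ref{complete}. For the examples in 2), note that squaring is injective in an involution free group that is abelian or torsion.
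\end{proof}

For regular cardinals, condition (B) describes exactly the groups that work for all graphs of domination number $\kappa$.

\begin{thm}\label{sharp}
Let $G$ be an involution free group whose order $\kappa$ is a regular infinite cardinal. The following are equivalent:
\begin{itemize}
\item[1)] $OP(F)$ has a $G$-regular solution for every graph $F$ with at least one edge whose order and domination number are $\kappa$;
\item[2)] $|V_S|=\kappa$ for every small $S\subseteq G$.
\end{itemize}
\end{thm}
\begin{proof}
Proposition \ref{complete} shows that 2) implies 1). For the converse, define $F$ on $(\kappa\times\{0,1\})\cup\{\infty\}$ by joining $(\alpha,1)$ to $(\beta,0)$ and $(\beta,1)$ whenever $\beta<\alpha$. By regularity, every small set of vertices lies in $(\alpha\times\{0,1\})\cup\{\infty\}$ for some $\alpha<\kappa$. Such a set does not dominate $(\alpha,0)$, so $F$ has domination number $\kappa$. Moreover, every small set not containing $\infty$ has $\kappa$ common neighbours.

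Take a $G$-regular solution and a small set $S\subseteq G$. The only isolated vertex of $F$ is $\infty$, so the stabilizer of a factor fixes a vertex and is trivial. By translating, we find a factor whose isolated vertex is outside $S$. Its arcs have distinct differences by Lemma \ref{orbits}. Hence the $\kappa$ common neighbours of $S$ in this factor all belong to $V_S$.
\end{proof}

\begin{rem}
Condition 2) can fail for every uncountable $\kappa$. Let $G=A\rtimes\langle b\rangle$, where $A$ is torsion free abelian of order $\kappa$, and $b$ has infinite order and inverts $A$. This group is torsion free. Take $S=\langle b\rangle$. For $x=ab^j$ with $a\in A$, and $s=b^{j-1}$, we have $(xs^{-1})^2=(ab)^2=b^2$. Hence $V_S=\emptyset$ by \eqref{VS}. For $\kappa=\aleph_1$, the graph in the last proof has a well-order in which every vertex has countably many earlier neighbours. So case 1) of Theorem \ref{main} becomes false if ``finitely many earlier neighbours'' is weakened to ``countably many''.
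\end{rem}

\section{Graphs with a Finite Dominating Set}
In this section $G$ is countably infinite and involution free. We use two standard facts on amenability (see \cite[Chapter 4]{CC}).
\begin{itemize}
\item If $G$ is amenable, there is a finitely additive probability measure $\nu$, defined on all subsets of $G$, that is invariant under left and right translations. Averaging $\nu(X)$ and $\nu(X^{-1})$, we may assume that $\nu$ is also invariant under inversion. Finite sets have measure zero.
\item If $G$ is not amenable, there is a finite set $D\subseteq G$ such that
\begin{equation}\label{doubling}
|XD^{-1}|\geq2|X|\qquad\text{for every finite }X\subseteq G.
\end{equation}
\end{itemize}
We also use M.~Hall's theorem \cite{H}: if the vertices on one side of a bipartite graph have finite degree, and every finite set of them has at least as many neighbours as elements, then some matching covers that side.

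\begin{lem}\label{mean}
Let $G$ be amenable. In a $G$-regular solution, a factor with trivial stabilizer has no finite dominating set.
\end{lem}
\begin{proof}
Suppose that a finite set $D$ dominates such a factor, and put $A_d=N(d)\setminus D$ for $d\in D$. By Lemma \ref{orbits}, the $2|D|$ sets $A_dd^{-1}$ and $dA_d^{-1}$ are pairwise disjoint. Therefore
$$1\geq2\sum_{d\in D}\nu(A_d)\geq2\nu(G\setminus D)=2,$$
which is absurd.
\end{proof}

For non-amenable groups we adapt the matching argument that is commonly used to produce paradoxical decompositions. Given a finite set $D\subseteq G$, define a bipartite multigraph $B_D$ as follows. One side is $G\setminus D$, and the other is the set of pairs $\{g,g^{-1}\}$ with $g\neq1$. For every $x\in G\setminus D$ and $d\in D$ there is an edge, with colour $d$, from $x$ to $\{xd^{-1},dx^{-1}\}$.

If \eqref{doubling} holds, then a finite set $X\subseteq G\setminus D$ has at least $|XD^{-1}|/2\geq|X|$ neighbours, so some matching covers $G\setminus D$. For any such matching $M$, let $\Gamma_M$ be the graph on $G$ that joins each $x\notin D$ to the colour of its edge in $M$. It is a disjoint union of stars with centres in $D$. Its arcs have distinct differences, namely the elements of the pairs covered by $M$.

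\begin{thm}\label{amenable}
For a countably infinite involution free group $G$, the following are equivalent:
\begin{itemize}
\item[1)] $G$ is amenable;
\item[2)] for every countably infinite graph $F$ with at least one edge, $OP(F)$ has a free $G$-regular solution if and only if $F$ has no finite dominating set.
\end{itemize}
\end{thm}
\begin{proof}
Theorem \ref{main} and Lemma \ref{mean} show that 1) implies 2). If $G$ is not amenable, take $D$ as in \eqref{doubling} and a matching $M$ covering $G\setminus D$. For each pair $\{g,g^{-1}\}$ missed by $M$, add one edge $\{1,g\}$ to $\Gamma_M$. We obtain a spanning difference graph dominated by $D$, and its translates form a free solution.
\end{proof}

In two natural situations freeness need not be assumed.

\begin{cor}
Let $F$ be a countably infinite graph with at least one edge.
\begin{itemize}
\item[1)] Let $G$ be countably infinite, torsion free and amenable, and suppose that $F$ contains no $K_{2,\aleph_0}$ (for instance, $F$ is a forest). Then $OP(F)$ has a $G$-regular solution if and only if $F$ has no finite dominating set.
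\item[2)] $OP(F)$ has a $\mathbb Z$-regular solution with infinitely many factors if and only if $F$ has no finite dominating set.
\end{itemize}
\end{cor}
\begin{proof}
Sufficiency is Theorem \ref{main}. Suppose now that a regular solution exists and that $F$ has a finite dominating set $D$. By Lemma \ref{mean}, all the factors have nontrivial stabilizers.

1) Some vertex of $D$ has infinite degree. A vertex of infinite degree outside $D$ would share infinitely many neighbours with a vertex of $D$, which is excluded. So the vertices of infinite degree form a finite nonempty set. The stabilizer of a factor acts semiregularly on this set. It is therefore finite, hence trivial, a contradiction.

2) Nontrivial subgroups of $\mathbb Z$ have finite index, so every orbit of factors is finite. In each factor some vertex has a neighbourhood of measure at least $1/|D|$, so the set of differences of the factor has measure at least $1/|D|$. By Lemma \ref{orbits} there are at most $|D|$ orbits. Hence there are finitely many factors.
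\end{proof}

Let $S_k$ be the disjoint union of $k$ countably infinite stars. We now settle the case left open in \cite{CT2}.

\begin{thm}\label{stars}
Let $G$ be the free group on $a$ and $b$. Then $S_3$ is isomorphic to a spanning difference graph on $G$. In particular, $OP(S_3)$ has a free $G$-regular solution.
\end{thm}
\begin{proof}
Take $D=\{1,a,b\}$. For a finite set $X\subseteq G$, the $2|X|$ edges $\{x,xa^{-1}\}$ and $\{x,xb^{-1}\}$, $x\in X$, are distinct edges of the Cayley tree of $G$. They form a forest with vertex set $XD^{-1}$, so \eqref{doubling} holds. Hence some matching of $B_D$ covers $G\setminus D$.

The six elements $d'd^{-1}$, with $d\neq d'$ in $D$, are distinct. So $|gD\cap D|\leq1$ for $g\neq1$, and the degree of $\{g,g^{-1}\}$ in $B_D$ is
$$|gD\setminus D|+|g^{-1}D\setminus D|\in\{4,5,6\}.$$
The vertices of $G\setminus D$ have degree $3$. Counting edges, we see that Hall's condition also holds on the side of the pairs, so some matching covers that side. By the Cantor--Bernstein argument, the union of the two matchings contains a perfect matching $M$. Then $\Gamma_M$ is a spanning difference graph consisting of three stars.

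It remains to show that each star is infinite. Write $D=\{d_1,d_2,d_3\}$, suppose that the star with centre $d_3$ is finite, and put $c=d_1d_2^{-1}$. Consider the $2N+1$ vertices $c^id_1$ with $|i|\leq N$. Apart from a number of exceptions bounded independently of $N$, each is adjacent to $d_1$ or $d_2$, and so is matched to the pair containing $c^i$ or $c^{i+1}$. Only the $N+1$ pairs $\{c^j,c^{-j}\}$ with $1\leq j\leq N+1$ can occur. This is impossible for large $N$.
\end{proof}

Together with \cite{CT2}, this shows that, for a positive integer $k$, $OP(S_k)$ has a solution if and only if $k\geq3$. The converses proved in this section concern countable groups only, and we do not know the answer to the following question.

\begin{prob}
Let $G$ be an uncountable, abelian, involution free group. Which graphs of order $|G|$ and smaller domination number admit a free $G$-regular solution?
\end{prob}

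\section{Groups with Involutions}
By Lemma \ref{orbits}, an edge of a factor has an involution as its difference if and only if it is reversed by an element of the stabilizer of that factor. That element is itself an involution. So, if $G$ has an involution and $OP(F)$ has a $G$-regular solution, then
\begin{equation}\label{necessary}
\text{$F$ has an automorphism of order $2$ that fixes no vertex and reverses an edge.}
\end{equation}
For trees this is the only obstruction in a wide class of groups, which includes the finitely generated abelian ones.

\begin{cor}
Suppose that $G$ has an involution and that every element of $G$ has fewer than $\kappa$ square roots. Let $F$ be a tree of order and domination number $\kappa$. Then $OP(F)$ has a $G$-regular solution if and only if some automorphism of $F$ reverses an edge.
\end{cor}
\begin{proof}
Necessity is \eqref{necessary}. If $\varphi$ reverses the edge $e$, it exchanges the two components of $F-e$. Using $\varphi$ on one of them and $\varphi^{-1}$ on the other gives a simple reflection. Condition (A) holds by \eqref{VS}, so Proposition \ref{complete} applies.
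\end{proof}

We now come to the Oberwolfach problem itself. Costa \cite{C} observed that a union of odd cycles has no regular solution under a group with an involution. With finitely many involutions, much more is true.

\begin{lem}\label{ray}
Let $G$ have finitely many involutions, and at least one. Let $F$ be $2$-regular. In every $G$-regular solution to $OP(F)$ there is a factor, with stabilizer $H$ say, that contains a double ray whose stabilizer in $H$ has order $2$.
\end{lem}
\begin{proof}
Fix an involution $t$. The solutions of $y^2=1$ that commute with $t$ are paired by $y\mapsto yt$, and the others are paired by conjugation by $t$. So the number of involutions is odd.

If two components of factors have a common difference, they are translates of each other. Thus the sets of differences of the components partition $G\setminus\{1\}$, and one of these sets contains an odd number of involutions. Let it belong to the component $C$ of a factor with stabilizer $H$, and let $H_C$ be the stabilizer of $C$ in $H$.

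The differences of $C$ correspond bijectively to the $H_C$-orbits of its arcs. If $H_C$ had a finite number $p$ of orbits on $V(C)$, there would be exactly $2p$ differences. Since they are closed under inversion, an even number of them would be involutions. Hence $H_C$ has infinitely many vertex orbits. This means that $C$ is a double ray and that $H_C$ contains no nontrivial shift of $C$, so $|H_C|\leq2$. Some edge of $C$ is reversed, and therefore $|H_C|=2$.
\end{proof}

We write $\exp P$ for the exponent of a finite group $P$.

\begin{thm}\label{involutions}
Let $G$ be an infinite group with finitely many involutions, and at least one. Let $F$ be a $2$-regular graph of order $|G|$ with $n$ double rays and $m_k$ cycles of length $k$, for $k\geq3$.
\begin{itemize}
\item[1)] If $n=0$, then $OP(F)$ has no $G$-regular solution.
\item[2)] If $n$ is odd or infinite, then $OP(F)$ has a $G$-regular solution if and only if $m_k$ is even or infinite for every odd $k$.
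\item[3)] Let $n=2^sq$ with $q$ an odd integer, and suppose that $G$ has exactly one involution. Then $OP(F)$ has a $G$-regular solution if and only if $G$ has a subgroup $P$ of order $2^{s+1}$ such that
$$2^{s+1}\ \text{ divides }\ m_k\gcd(k,\exp P)\qquad\text{whenever $m_k$ is finite.}$$
\item[4)] If $n$ is a positive integer, then $OP(F)$ has a $G$-regular solution if and only if there is a finite packing, using subgroups of order dividing $2n$, whose differences include all the involutions of $G$.
\end{itemize}
\end{thm}
\begin{proof}
The graph $F$ is locally finite, so it has domination number $\kappa$, and (A) holds by Lemma \ref{two}. Thus Proposition \ref{complete} is available throughout.

\medskip
1) This follows from Lemma \ref{ray}.

\medskip
2) The automorphism in \eqref{necessary} cannot preserve an odd cycle, because it would fix one of its vertices. So it pairs off the cycles of each odd length, which proves necessity.

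Conversely, reflect one double ray in an edge. Exchange the other double rays in pairs, do the same with the cycles of each odd length, and rotate each even cycle by half a turn. This is a simple reflection, and Proposition \ref{complete} applies with $\cP_0$ empty.

\medskip
3) Let $z$ be the involution of $G$.

\emph{Necessity.} Take a factor, its stabilizer $H$ and a double ray $C$ as in Lemma \ref{ray}. The orbit of $C$ has at most $n$ members, so $H$ is finite. All the reversed edges of the factor have difference $z$. By Lemma \ref{orbits} they form one $H$-orbit, so they lie on the double rays of $CH$.

A nontrivial finite group acting semiregularly on a double ray reverses an edge. Hence the double rays outside $CH$ have trivial stabilizer, and $n$ is an odd multiple of $|H|/2$. It follows that a Sylow $2$-subgroup $P$ of $H$ has order $2^{s+1}$.

No edge of a cycle is reversed, so the stabilizer in $P$ of a $k$-cycle consists of rotations. It is cyclic, of order dividing $\gcd(k,\exp P)$. Therefore every $P$-orbit of $k$-cycles has size divisible by $|P|/\gcd(k,\exp P)$, and the condition follows.

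\emph{Sufficiency.} Suppose that a subgroup $Q\leq P$ acts semiregularly on a connected graph. The induced action of $P$ on $[P:Q]$ disjoint copies of that graph is semiregular, and the copies are stabilized by the conjugates of $Q$. We call such a union a \emph{$Q$-block}, and we divide $F$ into blocks as follows.
\begin{itemize}
\item For the double rays, use one $\langle z\rangle$-block, with $z$ acting as a reflection in an edge. It contains $2^s$ double rays. The remaining number $n-2^s$ is divisible by $|P|$, and we use blocks with $Q$ trivial for these.
\item If $m_k$ is infinite, use blocks with $Q$ trivial for the $k$-cycles.
\item If $m_k$ is finite, put $d=\gcd(k,\exp P)$ and write $m_k=a|P|/d$. Here we use cyclic subgroups $Q$ acting by rotations. If $d<k$, take $a$ blocks with $|Q|=d$. If $d=k$, take $\lfloor a/2\rfloor$ blocks with $|Q|=k/2$ and, if $a$ is odd, one \emph{exceptional} block with $|Q|=k$.
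\end{itemize}
A rotation group of order less than $k$ moves no vertex of a $k$-cycle to a neighbour. So the short edges are the reversed edges of the first block and the edges of the exceptional blocks. There are finitely many exceptional blocks, since they have distinct values $k\leq|P|$.

The ends of the short edges form finitely many $P$-orbits, one in each of these blocks, with no edges between different orbits. Map these orbits equivariantly onto distinct left cosets of $P$. The resulting list of differences consists of $z$ and, for each exceptional block, two mutually inverse elements of order $k\geq4$. It has no repetition. Thus we have a finite packing that covers $z$, and Proposition \ref{complete} applies.

\medskip
4) Sufficiency is Proposition \ref{complete}. For necessity, take one factor from each of the finitely many orbits of factors that have an involution among their differences. Let $\Gamma$ be one of them, with stabilizer $H$. We construct a finite packing whose differences are differences of $\Gamma$ and include all the involutions among these. By Lemma \ref{orbits}, the union of these packings is the one required.

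CASE 1: $H$ is finite. The stabilizers of the double rays have order at most $2$, so $|H|$ divides $2n$. Only finitely many edges of $\Gamma$ are reversed. Any other short edge is of the form $\{v,vh\}$ with $h^2\neq1$. Its component is then the cycle on $v\langle h\rangle$, which has length at most $|H|$ and no reversed edge. Call such a cycle short.

For each $k$ for which there are infinitely many short $k$-cycles, replace them by the same number of new $k$-cycles, each with trivial stabilizer in $H$. The resulting graph is still isomorphic to $F$. It carries a semiregular action of $H$ with finitely many short edges, all inherited from $\Gamma$. The inclusion of their ends in $G$ is a labelling with the required properties.

CASE 2: $H$ is infinite. Since $n$ is finite, each double ray has an infinite stabilizer. This is an infinite cyclic group, because the infinite dihedral group has infinitely many involutions. So all the reversed edges lie on cycles. Also, every cycle has a finite stabilizer, so each $m_k$ is zero or infinite.

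Choose one cycle $C$ from each of the finitely many $H$-orbits of cycles that contain a reversed edge. Its finite stabilizer $H_C$ meets the stabilizer of every double ray trivially, so $|H_C|$ divides $n$. We can therefore extend the action of $H_C$ on $C$ to an action on a copy of $F$ in which every other component has trivial stabilizer. The inclusion of $V(C)$ in $G$ is then a labelling. By Lemma \ref{orbits}, these labellings form a finite packing with the required properties.
\end{proof}

Parts 1)--3) decide the problem for every $2$-regular graph when $G$ has exactly one involution. For example, the union of $2^s$ double rays has a regular solution under $\mathbb Z\times\mathbb Z_{2^e}$, where $e\geq1$, if and only if $s<e$. The proof of part 2) also works, unchanged, for every group with at least one and fewer than $|G|$ involutions. The parity argument of Lemma \ref{ray}, on the other hand, needs their number to be finite, and the following problem remains open.

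\begin{prob}
Given a group $G$ with infinitely many involutions, determine the $2$-regular graphs $F$ for which $OP(F)$ has a $G$-regular solution.
\end{prob}

\end{document}
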